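\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pdeg}{pdeg}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\ut}{\underline{\tau}}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\oT}{\overline{T}}

\begin{document}

\title[Lange's problem for quivers and parabolic bundles]{Stable successive extensions and modular maps: Lange's problem for quivers and for parabolic bundles}
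\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G20, 14D20, 14H60, 14D23}
\keywords{Quiver moduli; Kronecker modules; Parabolic bundles; Extensions; Segre invariants}

\begin{abstract}
Lange's conjecture, now a theorem, says that on a curve of genus at least two the slope inequality is the only obstruction to finding a stable bundle with a subbundle of given rank and degree. We solve the corresponding problem for quivers, for filtrations of any length. We classify the acyclic quivers and stability conditions for which Lange's statement holds, and for every quiver we give a numerical criterion deciding whether a general successive extension is semistable. For Kronecker moduli spaces we determine the non-emptiness and the dimension of every Segre locus. The same method solves the problem for parabolic bundles on all curves of positive genus, and on the projective line when the weights are sufficiently separated.
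\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $C$ be a smooth, complex projective curve of genus $g$. A standard way to study a vector bundle $E$ on $C$ is to present it as an extension
\begin{equation}\tag{$*$}\label{eq:star}
0\to F\to E\to G\to 0
\end{equation}
of bundles of smaller rank. If $E$ is stable, the slopes satisfy $\mu(F)<\mu(G)$. H.~Lange \cite{La} conjectured that for $g\geq 2$ there is no other restriction on the ranks and degrees of $F$ and $G$. The rank two case is treated in \cite{LN}. After partial results in higher rank (cf. e.g. \cite{BL}), B.~Russo and M.~Teixidor i Bigas proved the following.

\medskip

\noindent{\bf Result} (\cite{RT}). {\em Let $g\geq 2$ and let $F,G$ be general stable bundles with $\mu(F)<\mu(G)$. Then the general extension \eqref{eq:star} is stable. If $\mu(G)-\mu(F)\leq g-1$, these extensions fill an irreducible locus of codimension $-\chi(F^\vee\otimes G)$ in the moduli space.}

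\medskip

Together with the bound of A.~Hirschowitz \cite{Hi}, this describes the stratification of the moduli space by Segre invariants. U.~Bhosle and I.~Biswas \cite{BB} carried the stratification over to parabolic bundles on curves of genus $g\geq 2$. More recently, Segre invariants have been studied for principal bundles, including complete flags in rank three, in \cite{HZ}, and stability of extensions of sheaves on surfaces has been studied in \cite{GL}.

Moduli spaces of quiver representations \cite{Ki} share many features with moduli spaces of bundles on curves. The counterpart of Hirschowitz's theorem is due to A.~Schofield.

\medskip

\noindent{\bf Result} (\cite{Sc}). {\em A general representation of dimension $\alpha+\beta$ has a subrepresentation of dimension $\alpha$ if and only if $\Ext^1(F,G)=0$ for general representations $F,G$ of dimensions $\alpha,\beta$.}

\medskip

Moreover, M.~Reineke \cite{Re2} found a recursion deciding which dimension vectors carry semistable representations. Both results concern the {\em general} representation. Lange's problem asks instead which {\em special} subrepresentations can occur in a stable one. Here the literal translation of Lange's conjecture is false: a general extension of two stable representations with increasing slopes may be unstable, although stable representations of its dimension exist (Example~\ref{ex:counter}).

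In the present paper we determine exactly when Lange's statement is valid for an acyclic quiver, and we give a criterion that replaces it for all other quivers. We allow filtrations of any length. A {\em type} is a sequence $\ua=(\alpha_1,\dots,\alpha_\ell)$ of dimension vectors, or of numerical classes of parabolic bundles. We put
$$\gamma_i:=\alpha_1+\dots+\alpha_i,\qquad \gamma:=\gamma_\ell .$$
The filtered objects $0=E_0\subseteq E_1\subseteq\dots\subseteq E_\ell=E$ with $E_i/E_{i-1}$ of class $\alpha_i$ form an irreducible family $\fE(\ua)$. We call $\ua$ {\em (semi)stable} if $E$ is (semi)stable for a general member of this family. For a stable type, forgetting the filtration gives a rational {\em modular map}
$$\pi_{\ua}:\fE(\ua)\dashrightarrow M^s(\gamma)$$
to the moduli space of stable objects of class $\gamma$.

Our method is as follows. A dimension count in spaces of extensions shows that a subobject $S$ of a general filtered object satisfies an inequality of Euler characteristics. We rewrite this inequality, by summation by parts, in terms of quotients of $S$ and subobjects of $E/S$. If $S$ is maximally destabilizing, every term has the wrong sign, and this forces $S$ to be one of the $E_i$.

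To state the results, let $\Gamma$ be a finite quiver with $m_{uv}$ arrows from the vertex $u$ to the vertex $v$, and let $\theta=(\theta_v)$ be an integral weight, viewed as a linear form on dimension vectors. For parabolic bundles of class $\gamma$ on $C$ we use the number
$$\kappa(\gamma):=g-1+\operatorname{sep}(\gamma),$$
where $\operatorname{sep}(\gamma)\geq 0$ measures the separation of the parabolic weights (Definition~\ref{def:sep}). In both settings, $\chi$ denotes the Euler form.

\begin{mainthm}
One has the following cases.

\medskip

\noindent
(A) Let $\Gamma$ have no oriented cycles. The following are equivalent.

\smallskip
\noindent
(A-i) Every type with $\gamma\neq0$, $\theta(\gamma)=0$ and $\theta(\gamma_i)<0$ for $0<i<\ell$ is stable.

\smallskip
\noindent
(A-ii) Every $\gamma\neq0$ with $\theta(\gamma)=0$ is the dimension vector of a stable representation.

\smallskip
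\noindent
(A-iii) No $\theta_v$ is zero, and
$$m_{xy}>\frac{\theta_x}{|\theta_y|}+\frac{|\theta_y|}{\theta_x}\qquad\text{whenever }\ \theta_x>0>\theta_y .$$

\medskip

\noindent
(B) Let $\Gamma$ and $\theta$ be arbitrary, and set $\langle\us,\ut\rangle:=\sum_{i\geq j}\chi(\sigma_i,\tau_j)$ for types of length $\ell$.

\smallskip
\noindent
(B-i) A nonzero type $\ua$ is semistable if and only if it cannot be written as a sum $\ua^1+\dots+\ua^h$ of $h\geq2$ nonzero semistable types, with strictly decreasing slopes, such that $\sum_{k<l}\langle\ua^k,\ua^l\rangle=0$.

\smallskip
\noindent
(B-ii) For every $n\geq1$, the type $\ua$ is semistable if and only if $n\ua$ is.

\smallskip
\noindent
(B-iii) If $\Gamma$ has no oriented cycles, then all nonzero types with $\theta(\gamma)=0$ and $\theta(\gamma_i)\leq0$ for every $i$ are semistable if and only if, whenever $\theta_x>0>\theta_y$, there is a semistable representation of dimension $|\theta_y|e_x+\theta_xe_y$.

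\medskip

\noindent
(C) Let $\ua$ be a type of parabolic bundles on $C$, with arbitrary real weights and all $\alpha_i$ of positive rank. Assume $\kappa(\gamma)\geq0$, which is automatic for $g\geq1$.

\smallskip
\noindent
(C-i) For a general member of $\fE(\ua)$, each term of the Harder--Narasimhan filtration of $E$ is one of the $E_i$. In particular, $\ua$ is semistable if and only if $\mu(\gamma_i)\leq\mu(\gamma)$ for all $i$.

\smallskip
\noindent
(C-ii) Assume that $\kappa(\gamma)>0$, or that $g=1$ and $\gamma$ has two distinct weights at some marked point. Then $\ua$ is stable if and only if $\mu(\gamma_i)<\mu(\gamma)$ for $0<i<\ell$.

\medskip

\noindent
(D) Let $\ua=(\alpha,\beta)$ be a stable type with $\alpha,\beta\neq0$, and let \eqref{eq:star} be a very general extension of this type.

\smallskip
\noindent
(D-i) Consider either parabolic bundles with $g\geq1$, or Kronecker modules with $\chi(\gamma,\gamma)<0$. If $\chi(\alpha,\beta)\geq0$, then $\pi_{\ua}$ is dominant. If $\chi(\alpha,\beta)<0$, then $F$ is the only subbundle (resp. submodule) of $E$ of class $\alpha$, and the image of $\pi_{\ua}$ has codimension $-\chi(\alpha,\beta)$.

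\smallskip
\noindent
(D-ii) Consider parabolic bundles, in any genus, with $\delta:=\mu(\beta)-\mu(\alpha)<\kappa(\gamma)$. Then every proper nonzero subbundle $S\neq F$ of $E$ satisfies $\mu(E/S)-\mu(S)>\delta$.
\end{mainthm}

\begin{proof}
Part (A) is Proposition~\ref{prop:A}. Part (B) is proved in Propositions~\ref{prop:B1} and \ref{prop:B2}, and part (C) in Proposition~\ref{prop:C}. Part (D) follows from Propositions~\ref{prop:D1}, \ref{prop:D2} and \ref{prop:D3}.
\end{proof}

\begin{remark}
For $g\geq2$ and $\ell=2$, the existence and dimension statements for parabolic bundles belong to the theory developed in \cite{RT,BB}, and we claim no novelty for them. Parts (C) and (D) are included for the longer filtrations and for the genera $0$ and $1$. The genus one case left out of (C-ii) is that of ordinary vector bundles; there a semistable bundle is stable exactly when its rank and degree are coprime \cite{At}, so (C-i) settles it. We obtain no criterion for parabolic bundles on $\mathbb P^1$ with $\operatorname{sep}(\gamma)<1$.
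\end{remark}

For a parabolic bundle $E$ of rank $r$ and for $0<k<r$, the {\em Segre invariant} $s_k(E)$ is the minimum of $k\pdeg(E)-r\pdeg(S)$ over the subbundles $S$ of rank $k$. The Main Theorem has the following consequence.

\begin{maincor}
$\bullet$ Let $M^s(a,b)$ be the moduli space of stable $m$-tuples of linear maps $\mathbb C^a\to\mathbb C^b$, where $a^2+b^2<mab$. Let $(a',b')\leq(a,b)$ be different from $(0,0)$ and $(a,b)$. The locus of modules having a submodule of dimension $(a',b')$ is non-empty if and only if $a'b<ab'$. In that case it is irreducible and unirational, of codimension
$$\max\{0,\ ma'(b-b')-a'(a-a')-b'(b-b')\}.$$

\noindent
$\bullet$ Let $\gamma$ be a class of parabolic bundles of rank $r$, and let $0<s<k(r-k)\kappa(\gamma)$. The irreducible components of the locus $\{s_k=s\}\subseteq M^s(\gamma)$ correspond bijectively to the decompositions $\gamma=\alpha+\beta$ into classes of parabolic bundles with $\rk(\alpha)=k$ and $k\pdeg(\gamma)-r\pdeg(\alpha)=s$. The component attached to $(\alpha,\beta)$ has codimension $-\chi(\alpha,\beta)$.
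\end{maincor}

\begin{proof}
In the first case the weight $\theta=(b,-a)$ satisfies (A-iii), so non-emptiness follows from (A) and the codimension from (D-i). The locus is the image of an open subset of a vector space of block triangular matrices, hence it is irreducible and unirational.

In the second case there are finitely many decompositions $(\alpha,\beta)$. Each is a stable type by (C-ii), with $\delta=s/(k(r-k))<\kappa(\gamma)$. Let $\Sigma_\alpha$ be the set of stable bundles with $s_k=s$ that have a subbundle of class $\alpha$. It is closed in $\{s_k=s\}$: Quot schemes are proper, and a non-saturated subsheaf of class $\alpha$ would give $s_k<s$. By (D-ii) and the semicontinuity of $s_k$, it is the image of a non-empty open part of $\fE(\alpha,\beta)$, so it is irreducible. By (D-ii) again, its very general member has exactly one subbundle computing $s_k$. Thus no $\Sigma_\alpha$ is contained in another, and the codimension follows from \eqref{eq:dimE} below.
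\end{proof}

\section{Preliminaries}\label{S:pre}

We work over $\mathbb C$. We use the same letter for an object and for its numerical class when no confusion can arise. A {\em very general} point is one outside a countable union of proper closed subsets.

\subsection{Quiver representations}\label{ss:quivers}

The finite dimensional representations of $\Gamma$ form an abelian category in which $\Ext^2$ vanishes. The Euler form $\chi=\dim\Hom-\dim\Ext^1$ is
$$\chi(\alpha,\beta)=\sum_v\alpha_v\beta_v-\sum_{u,v}m_{uv}\,\alpha_u\beta_v .$$
We write $e_v$ for the coordinate dimension vectors. Fix a linear form $\rho$ with all $\rho(e_v)>0$, and set $\mu:=\theta/\rho$. A nonzero representation $E$ is {\em stable} (resp. {\em semistable}) if $\mu(S)<\mu(E)$ (resp. $\leq$) for each proper nonzero subrepresentation $S$. When $\theta(E)=0$ this does not depend on $\rho$, and it is King's notion \cite{Ki} up to the sign of $\theta$. Both conditions are open, and every representation has a unique Harder--Narasimhan filtration \cite{Re2}.

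A {\em Kronecker module} is a representation of the quiver with two vertices and $m$ arrows from the first to the second. For a dimension vector $A=(a_A,b_A)$ we use the slope $\mu(A)=a_A/(a_A+b_A)$, and we have
\begin{equation}\label{eq:chiK}
\chi(A,B)=a_Aa_B+b_Ab_B-m\,a_Ab_B .
\end{equation}
In dimension $\gamma=(a,b)$, stability for this slope is stability for the weight $\theta=(b,-a)$.

\subsection{Parabolic bundles}\label{ss:parabolic}

Fix finitely many marked points $p\in C$ and, at each of them, real numbers $0\leq c_{p,1}<\dots<c_{p,n_p}<1$. A {\em parabolic bundle} \cite{MS} is a vector bundle $E$ with flags
$$E|_p=E_{p,1}\supseteq\dots\supseteq E_{p,n_p}\supseteq E_{p,n_p+1}=0 .$$
Morphisms are required to preserve the flags. The multiplicities $\nu_{p,i}(E):=\dim E_{p,i}/E_{p,i+1}$ may vanish, and the {\em weights} of $E$ at $p$ are the $c_{p,i}$ with $\nu_{p,i}(E)>0$. The class of $E$ consists of its rank $r_E$, its degree $d_E$ and its multiplicities. Stability is defined by the slope $\mu(E):=\pdeg(E)/r_E$, where
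$$\pdeg(E):=d_E+\sum_{p,i}\nu_{p,i}(E)\,c_{p,i}.$$

Parabolic bundles are the vector bundles on the orbifold curve obtained by taking a root of order $n_p$ at each marked point \cite{Bo}. We work in the abelian category of coherent sheaves on this orbifold, where $\Ext^2$ vanishes. A subsheaf of a bundle is a bundle. A {\em subbundle} is a saturated subsheaf, that is, an ordinary subbundle with the induced flags. Saturating a non-saturated subsheaf increases its parabolic degree. If $A$ is a bundle and $Z$ is torsion, then $\Ext^1(A,Z)=0$, so that
\begin{equation}\label{eq:torsion}
\chi(A,Z)\geq0 .
\end{equation}

For bundles $A,B$, the local homomorphisms preserving the flags form a subsheaf of colength $\sum_p\sum_{i>j}\nu_{p,i}(A)\nu_{p,j}(B)$ in $A^\vee\otimes B$. Let $\{\cdot\}$ denote the fractional part. Then $\{c_{p,j}-c_{p,i}\}$ equals $c_{p,j}-c_{p,i}+1$ for $i>j$, and $c_{p,j}-c_{p,i}$ otherwise. For nonzero bundles, Riemann--Roch therefore gives
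\begin{equation}\label{eq:chiP}
\chi(A,B)=r_Ar_B\bigl(\mu(B)-\mu(A)-(g-1)-w(A,B)\bigr),
\end{equation}
where
$$w(A,B):=\frac1{r_Ar_B}\sum_p\sum_{i,j}\nu_{p,i}(A)\,\nu_{p,j}(B)\,\{c_{p,j}-c_{p,i}\}\ \geq\ 0 .$$

\begin{definition}\label{def:sep}
Let $\gamma$ be a class of parabolic bundles. If $\rk(\gamma)\geq2$ and all multiplicities of $\gamma$ at $p$ are at most $1$, let $\operatorname{sep}_p(\gamma)$ be the minimum of $\{c-c'\}$ over the pairs of distinct weights $c,c'$ of $\gamma$ at $p$. In every other case put $\operatorname{sep}_p(\gamma):=0$. We set $\operatorname{sep}(\gamma):=\sum_p\operatorname{sep}_p(\gamma)$.
\end{definition}

For instance, full flags of rank $r\geq2$ with equally spaced weights at more than $r$ points of $\mathbb P^1$ give $\kappa(\gamma)>0$.

Let $E$ have class $\gamma$ and let $S\subset E$ be a subbundle. At a point with $\operatorname{sep}_p(\gamma)>0$, the bundles $S$ and $E/S$ have no common weight. Suppose that $A,B$ are nonzero bundles whose weights at each point are among those of $S$ and of $E/S$, respectively. Then
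\begin{equation}\label{eq:kappa}
g-1+w(A,B)\geq\kappa(\gamma).
\end{equation}

\subsection{Stacks of extensions}\label{ss:stacks}

In either category, the objects of class $\alpha$ form an algebraic stack $\fM(\alpha)$, which is a countable union of open substacks of finite type. Since $\Ext^2=0$, it is smooth of pure dimension $-\chi(\alpha,\alpha)$. The extensions of $B$ by $A$ form the stack $[\Ext^1(B,A)/\Hom(B,A)]$, of dimension $-\chi(B,A)$. When $A$ and $B$ vary, these are the fibres of a vector bundle stack (cf. \cite[\S3]{GHS} for sheaves on a curve; the construction only uses the vanishing of $\Ext^2$).

Consequently, the stack of filtered objects of type $\ua$ is a tower of vector bundle stacks over $\prod_i\fM(\alpha_i)$, of pure dimension $-\langle\ua,\ua\rangle$. For quivers we denote it by $\fE(\ua)$. It is the quotient of a vector space of block triangular matrices by a parabolic group; the corresponding families of representations are those of \cite{Re1}. In the parabolic case, $\fE(\ua)$ denotes the open part where all $E_i/E_{i-1}$ are bundles. It is irreducible, because parabolic bundles of a given class form a flag bundle over the stack of vector bundles of given rank and degree. In both cases
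\begin{equation}\label{eq:dimE}
\dim\fE(\ua)=-\langle\ua,\ua\rangle,\qquad\text{and so}\qquad \dim\fE(\alpha,\beta)=\dim\fM(\alpha+\beta)+\chi(\alpha,\beta).
\end{equation}
The morphism $\fE(\alpha,\beta)\to\fM(\alpha+\beta)$ is an open part of a relative Quot scheme (a quiver Grassmannian, for quivers). It is therefore smooth at every extension \eqref{eq:star} with $\Ext^1(F,G)=0$.

\section{Auxiliary results for the proof of the Main Theorem}\label{S:aux}

The results of this section hold in both categories. Let $E_\bullet$ be a filtered object, let $S\subseteq E$ be a subobject, and put $T:=E/S$. We use the notation
$$S^i:=S\cap E_i,\qquad T^i:=E_i/S^i\subseteq T,\qquad S_i:=S^i/S^{i-1},\qquad T_i:=T^i/T^{i-1}.$$
The types $\us=(S_i)$ and $\ut=(T_i)$ satisfy $\us+\ut=\ua$. In the parabolic case the sheaves $T_i$ may have torsion.

\begin{lemma}\label{lem:fibre}
Fix filtered objects $S^\bullet$ and $T^\bullet$ of types $\us$ and $\ut$. The stack of filtered objects $E_\bullet$, equipped with compatible exact sequences $0\to S^i\to E_i\to T^i\to0$, is non-empty of pure dimension $-\langle\ut,\us\rangle$.
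\end{lemma}

\begin{proof}
Suppose that the first $i-1$ steps have been chosen. Let $P$ be the amalgamated sum of $E_{i-1}$ and $S^i$ over $S^{i-1}$, so that
$$0\to S^i\to P\to T^{i-1}\to0$$
is exact. In any choice of $E_i$, the subobject $E_{i-1}+S^i$ is canonically $P$, with quotient $T_i$. Choosing $E_i$ thus means choosing an extension of $T_i$ by $P$, together with an identification of its push-out along $P\to T^{i-1}$ with the given extension $T^i$. These choices form a fibre of
$$[\Ext^1(T_i,P)/\Hom(T_i,P)]\longrightarrow[\Ext^1(T_i,T^{i-1})/\Hom(T_i,T^{i-1})].$$
The underlying linear map is onto, as $\Ext^2(T_i,S^i)=0$. Hence this morphism is smooth and surjective, of relative dimension $-\chi(T_i,S^i)$. Summing over $i$ gives $-\langle\ut,\us\rangle$.
\end{proof}

For $\ell=1$, the next inequality is the usual one for subobjects of a general object \cite{La,Sc}.

\begin{proposition}\label{prop:key}
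If $E_\bullet$ is a very general member of $\fE(\ua)$, then every subobject $S\subseteq E$ satisfies
\begin{equation}\label{eq:key}
\sum_{i=1}^{\ell}\chi(S_i,T^i)=\langle\us,\ut\rangle\ \geq\ 0 .
\end{equation}
In particular, $\chi(S,E/S)\geq0$ for every subobject $S$ of a very general representation or parabolic bundle $E$.
\end{proposition}

\begin{proof}
Fix $\us$ and $\ut$. By Lemma~\ref{lem:fibre}, the stack of pairs $(E_\bullet,S)$ with these invariants has dimension
$$-\langle\us,\us\rangle-\langle\ut,\ut\rangle-\langle\ut,\us\rangle=\dim\fE(\ua)+\langle\us,\ut\rangle .$$
The morphism forgetting $S$ is representable. So, if $\langle\us,\ut\rangle<0$, its image lies in a countable union of proper closed subsets of $\fE(\ua)$. There are only countably many choices of $(\us,\ut)$.
\end{proof}

We shall use \eqref{eq:key} through the following identity.

\begin{lemma}\label{lem:parts}
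Suppose that
\begin{equation}\label{eq:split}
\chi(A,B)=\lambda(A)\,\theta(B)-\theta(A)\,\lambda'(B)-\Phi(A,B),
\end{equation}
where $\lambda,\lambda',\theta$ are linear forms and $\Phi$ is a bilinear form on numerical classes. For any filtration $0=U^0\subseteq\dots\subseteq U^\ell=T$ one has
$$\sum_i\chi(S_i,U^i)=\sum_i\lambda(S_i)\,\theta(U^i)-\sum_j\lambda'(U^j/U^{j-1})\,\theta(S/S^{j-1})-\sum_i\Phi(S_i,U^i).$$
\end{lemma}

\begin{proof}
Only the middle sum needs a comment. It follows from
$$\sum_i\theta(S_i)\lambda'(U^i)=\sum_{j\leq i}\theta(S_i)\lambda'(U^j/U^{j-1})$$
by summing first over $i$.
\end{proof}

The last result of this section is needed only for part (D). Stratifying homomorphisms by their image is the idea used in \cite{Hi} and \cite[\S5]{Sc}.

\begin{lemma}\label{lem:hom}
Let $F,G$ be very general representations, or parabolic bundles, of classes $\alpha,\beta$, and assume $\Hom(F,G)\neq0$. Let $K$, $I$, $N$ be the kernel, image and cokernel of a general homomorphism $F\to G$. Then
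$$\chi(K,I)\geq0,\qquad\chi(I,N)\geq0,\qquad\dim\Ext^1(F,G)\leq-\chi(K,N).$$
\end{lemma}

\begin{proof}
The first two inequalities are cases of Proposition~\ref{prop:key}. Put $h:=\dim\Hom(F,G)$. The general triples $(F,G,f)$ form a stack of dimension $h-\chi(\alpha,\alpha)-\chi(\beta,\beta)$. Such a triple is given by $K,I,N$, an extension of $I$ by $K$, and an extension of $N$ by $I$. Therefore
$$h-\chi(\alpha,\alpha)-\chi(\beta,\beta)\leq-\chi(K,K)-\chi(I,I)-\chi(N,N)-\chi(I,K)-\chi(N,I).$$
Substituting $\alpha=K+I$ and $\beta=I+N$, we get
$$h\leq\chi(K,I)+\chi(I,I)+\chi(I,N)=\chi(\alpha,\beta)-\chi(K,N),$$
which is the third inequality.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

\subsection{Quivers for which Lange's statement holds}

\begin{proposition}\label{prop:A}
If $\Gamma$ has no oriented cycles, conditions (A-i), (A-ii) and (A-iii) are equivalent.
\end{proposition}

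\begin{proof}
Condition (A-ii) is the case $\ell=1$ of (A-i).

\medskip
\noindent
\fbox{(A-ii) implies (A-iii)} There are no loops, so no representation of dimension $2e_v$ is stable. Hence no $\theta_v$ is zero. Let $\theta_x>0>\theta_y$, and let $E$ be stable of dimension $\gamma=2(|\theta_y|e_x+\theta_xe_y)$. We have $m_{xy}>0$, since otherwise the space $E_x$ would be a subrepresentation with $\theta>0$. Therefore $m_{yx}=0$ and
$$\chi(\gamma,\gamma)=4\bigl(\theta_x^2+\theta_y^2-m_{xy}\theta_x|\theta_y|\bigr).$$
A stable representation has only scalar endomorphisms, so $\chi(\gamma,\gamma)\leq1$, and hence $\chi(\gamma,\gamma)\leq0$.

If equality held, $\theta_x/|\theta_y|$ would be a positive rational root of $t^2-m_{xy}t+1$. This forces $\theta_x=|\theta_y|$ and $m_{xy}=2$. Then $E$ is a pair of square matrices of size at least $2$. Some nontrivial linear combination of them has a nonzero kernel vector, and this vector generates a subrepresentation of dimension $(1,0)$ or $(1,1)$. This contradicts stability. Thus $\chi(\gamma,\gamma)<0$, which is (A-iii).

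\medskip
\noindent
\fbox{(A-iii) implies (A-i)} Call a vertex $v$ positive or negative according to the sign of $\theta_v$, and put
$$\lambda(A):=\sum_{x\ \rm positive}\frac{A_x}{\theta_x},\qquad \lambda'(B):=\sum_{y\ \rm negative}\frac{B_y}{|\theta_y|}.$$
Define $\Phi$ by \eqref{eq:split}.

\begin{claim}\label{cl:Phi}
One has $\Phi(e_u,e_v)\geq0$ for all $u,v$, with strict inequality if $u$ is positive and $v$ is negative.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:Phi}]
Since $\chi(e_u,e_v)=\delta_{uv}-m_{uv}$, we find
$$\Phi(e_u,e_v)=\begin{cases}
m_{uv}+\theta_v/\theta_u-\delta_{uv}&\text{if $u,v$ are positive},\\
m_{uv}+\theta_u/\theta_v-\delta_{uv}&\text{if $u,v$ are negative},\\
m_{uv}&\text{if $u$ is negative and $v$ is positive},\\
m_{uv}-|\theta_v|/\theta_u-\theta_u/|\theta_v|&\text{if $u$ is positive and $v$ is negative}.
\end{cases}$$
The first three values are non-negative. The last is positive by (A-iii).
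\end{proof}

Let $\ua$ be as in (A-i), let $E_\bullet$ be very general, and suppose that $E$ is not stable. The maximum of $\theta$ on subrepresentations of $E$ is then attained at some proper nonzero $S$, and $\theta(S)\geq0$. By maximality, $\theta\leq0$ on all subrepresentations of $T=E/S$, and $\theta\geq0$ on all quotients of $S$. Proposition~\ref{prop:key} and Lemma~\ref{lem:parts}, with $U^i=T^i$, give
$$0\leq\sum_i\chi(S_i,T^i)\leq-\sum_i\Phi(S_i,T^i).$$
By Claim~\ref{cl:Phi}, $\Phi(S_i,T^i)=0$ for all $i$.

As $S\neq0$ and $\theta(S)\geq0$, the representation $S$ is nonzero at some positive vertex. Let $k$ be the largest index such that $S_k$ is nonzero at a positive vertex. Then $S\subseteq E_k$ at every positive vertex. Since $\Phi(S_k,T^k)=0$, Claim~\ref{cl:Phi} shows that $T^k$ vanishes at every negative vertex, that is, $S\supseteq E_k$ there. It follows that $\theta(S)\leq\theta(E_k)$, with equality only if $S=E_k$. If $k<\ell$, then $\theta(E_k)<0$. If $k=\ell$, then $\theta(E_k)=0$ and $S\neq E_k$. In both cases $\theta(S)<0$, a contradiction.
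\end{proof}

\subsection{Arbitrary quivers}

Without (A-iii), it is not enough to assume that $\alpha$, $\beta$ and $\alpha+\beta$ are dimension vectors of stable representations.

\begin{example}\label{ex:counter}
Let $\Gamma$ have vertices $1,2,3,4$ and arrows
$$2\to1,\qquad4\to3,\qquad3\to1,\qquad4\to2,\qquad1\to4.$$
Take $\theta=(-2,-3,3,2)$, $\rho=(1,3,3,1)$, $\alpha=e_1+e_2$ and $\beta=e_3+e_4$. The general representation $F$ of dimension $\alpha$ is stable, since $\mu(e_1)=-2<-5/4=\mu(\alpha)$. So is the general representation $G$ of dimension $\beta$, since $\mu(e_3)=1<5/4=\mu(\beta)$. Moreover $\dim\Ext^1(G,F)=2$. The general representation of dimension $\alpha+\beta$ is simple, hence stable.

However, in any extension of $G$ by $F$ the arrow $1\to4$ acts as zero. The vertices $1$ and $3$ then support a subrepresentation of slope $1/4>0$. Hence every such extension is unstable.
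\end{example}

The criterion that is valid in general is a filtered version of the Harder--Narasimhan recursion of \cite{Re2}.

\begin{proposition}\label{prop:B1}
Statements (B-i) and (B-ii) hold.
\end{proposition}

\begin{proof}
A filtration $E_\bullet$ induces a filtration on each Harder--Narasimhan factor of $E$. This gives a decomposition $\ua=\ua^1+\dots+\ua^h$ into nonzero semistable types with strictly decreasing slopes. Accordingly, $\fE(\ua)$ is partitioned into finitely many constructible strata. The stratum with $h=1$ is the semistable locus.

Conversely, fix such a decomposition. By repeated use of Lemma~\ref{lem:fibre}, and by uniqueness of the Harder--Narasimhan filtration, its stratum is non-empty of dimension
$$-\sum_k\langle\ua^k,\ua^k\rangle-\sum_{k<l}\langle\ua^l,\ua^k\rangle=\dim\fE(\ua)+\sum_{k<l}\langle\ua^k,\ua^l\rangle .$$
As $\fE(\ua)$ is irreducible, exactly one stratum has full dimension. This proves (B-i).

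A direct sum of semistable representations of the same slope is semistable. So $n\ua$ is semistable whenever $\ua$ is. If $\ua$ is not semistable, take a decomposition as in (B-i). The types $n\ua^k$ are semistable with strictly decreasing slopes, and $\sum_{k<l}\langle n\ua^k,n\ua^l\rangle=0$. By (B-i), $n\ua$ is not semistable.
\end{proof}

\begin{proposition}\label{prop:B2}
Statement (B-iii) holds.
\end{proposition}

\begin{proof}
Necessity is the case $\ell=1$. For sufficiency, call a type {\em elementary} in either of the following cases:
\begin{itemize}
\item it consists of $e_v$ in one position, where $\theta_v=0$;
\item it is the sum of $\theta_xe_y$ in a position $j$ and $|\theta_y|e_x$ in a position $i\geq j$, where $\theta_x>0>\theta_y$.
\end{itemize}
Elementary types are semistable of slope $0$. This is clear for the first kind. For the second, take a semistable representation of dimension $|\theta_y|e_x+\theta_xe_y$. Its existence forces $m_{xy}>0$, so $m_{yx}=0$. The space at $y$ is thus a subrepresentation, which gives a filtration of the required type.

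Now let $\theta(\gamma)=0$ and $\theta(\gamma_i)\leq0$ for all $i$. For each vertex $v$ and each position $i$, take $|\theta_v|\,\alpha_{i,v}$ tokens labelled $(v,i)$, positive or negative according to the sign of $\theta_v$. There are as many positive tokens as negative ones. List the tokens of each sign by increasing position, and match the two lists in order. Since $\theta(\gamma_i)\leq0$ for all $i$, a positive token $(x,i)$ is matched with a negative token $(y,j)$ having $j\leq i$.

Such a pair accounts for $e_x/\theta_x$ in position $i$ and $e_y/|\theta_y|$ in position $j$, which is a positive rational multiple of an elementary type. Therefore some multiple $n\ua$ is a sum of elementary types. It is semistable, and (B-ii) shows that $\ua$ is semistable.
\end{proof}

\subsection{Successive extensions of parabolic bundles}

\begin{proposition}\label{prop:C}
Statements (C-i) and (C-ii) hold.
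\end{proposition}

\begin{proof}
The slope conditions are clearly necessary. The conclusions are open conditions, so we may take $E_\bullet$ very general. Let $S\subset E$ be a proper nonzero subbundle, and let $\oT^i$ be the saturation of $T^i$ in $T$. The sheaves $S_i\subseteq E_i/E_{i-1}$ are bundles. By \eqref{eq:key} and \eqref{eq:torsion},
\begin{equation}\label{eq:keysat}
\sum_i\chi(S_i,\oT^i)\geq0 .
\end{equation}
For a real number $t$, put $\theta:=\pdeg-t\rk$. By \eqref{eq:chiP}, identity \eqref{eq:split} holds with $\lambda=\lambda'=\rk$ and $\Phi(A,B)=r_Ar_B(g-1+w(A,B))$. Lemma~\ref{lem:parts} gives
\begin{equation}\label{eq:three}
0\leq\sum_i\rk(S_i)\,\theta(\oT^i)-\sum_j\rk(\oT^j/\oT^{j-1})\,\theta(S/S^{j-1})-\sum_i\Phi(S_i,\oT^i).
\end{equation}
Moreover, by \eqref{eq:kappa},
\begin{equation}\label{eq:Phipos}
\Phi(S_i,\oT^i)\geq\kappa(\gamma)\rk(S_i)\rk(\oT^i)\geq0 .
\end{equation}
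Let $k$ be the largest index with $S_k\neq0$. Then $S\subseteq E_k$. Since $E/E_k$ is a bundle, $\oT^k=E_k/S$.

\medskip
\noindent
\fbox{The Harder--Narasimhan filtration} Let $S$ be a proper nonzero term of this filtration. Choose $t$ strictly between the least Harder--Narasimhan slope of $S$ and the greatest one of $T$. Then $\theta>0$ on nonzero quotient bundles of $S$, and $\theta<0$ on nonzero subbundles of $T$. Every term in \eqref{eq:three}, taken with its sign, is non-positive, so every term vanishes. In particular $\theta(\oT^k)=0$. Hence $\oT^k=0$ and $S=E_k$. This proves (C-i).

\medskip
\noindent
\fbox{Stability} Assume $\mu(\gamma_i)<\mu(\gamma)$ for $0<i<\ell$, so that $E$ is semistable by (C-i). Suppose that $\mu(S)=\mu(E)$, and take $t=\mu(E)$. Then $S$ and $T$ are semistable of slope $t$, and again every term in \eqref{eq:three} vanishes. From $0=\theta(\oT^k)=\theta(E_k)$ we get $k=\ell$. Therefore $S_\ell\neq0$ and $\Phi(S_\ell,T)=0$. If $\kappa(\gamma)>0$, this contradicts \eqref{eq:Phipos}.

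Now let $g=1$. The equality $w(S_\ell,T)=0$ implies that $T$ has a single weight $c_p$ at each marked point $p$. Let $j$ be the least index with $\oT^j\neq0$. Then $S^{j-1}=E_{j-1}$, and the vanishing of the $j$-th term of the middle sum gives
$$0=\theta(S/S^{j-1})=-\theta(E_{j-1}).$$
Thus $j=1$, and $\oT^i\neq0$ for all $i\geq1$. The equalities $\Phi(S_i,\oT^i)=0$ now show that each nonzero $S_i$ has the single weight $c_p$ at $p$. So $E$ has a single weight at every marked point, contrary to the assumption.
\end{proof}

\subsection{The modular map for two-step extensions}

From now on $\ua=(\alpha,\beta)$ is a stable type, so that $\mu(\alpha)<\mu(\gamma)<\mu(\beta)$, and \eqref{eq:star} is very general. Then $F$ and $G$ are very general as well. If $F$ is the only subbundle (resp. submodule) of class $\alpha$ in $E$, the codimension in (D-i) follows from \eqref{eq:dimE}. If $\Ext^1(F,G)=0$, the modular map is dominant by \S\ref{ss:stacks}. It therefore suffices to prove uniqueness when $\chi(\alpha,\beta)<0$, and the vanishing of $\Ext^1(F,G)$ when $\chi(\alpha,\beta)\geq0$.

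\begin{proposition}\label{prop:D1}
Statement (D-i) holds for Kronecker modules.
\end{proposition}

\begin{proof}
Let $A,A',B,B'$ be nonzero dimension vectors with $\mu(A')\leq\mu(A)$ and $\mu(B')\geq\mu(B)$. If $a_A,b_B>0$, we can write
$$A'=\frac{a_{A'}}{a_A}A+(0,x),\qquad B'=\frac{b_{B'}}{b_B}B+(y,0),\qquad x,y\geq0 .$$
Then \eqref{eq:chiK} gives
\begin{equation}\label{eq:mono1}
\chi(A',B')\geq\frac{a_{A'}}{a_A}\cdot\frac{b_{B'}}{b_B}\,\chi(A,B).
\end{equation}
If $a_A=0$ or $b_B=0$, then $a_{A'}=0$ or $b_{B'}=0$, and $\chi(A',B')\geq0$. So in all cases
\begin{equation}\label{eq:mono2}
\chi(A,B)\geq0\ \Longrightarrow\ \chi(A',B')\geq0 .
\end{equation}

\medskip
\noindent
\fbox{$\chi(\alpha,\beta)\geq0$} If $\Hom(F,G)=0$, then $\Ext^1(F,G)=0$. Otherwise let $K,I,N$ be as in Lemma~\ref{lem:hom}. We must show that $\chi(K,N)\geq0$, and we may assume $K,N\neq0$.

If $\mu(K)>\mu(\gamma)$, then $\mu(I)<\mu(\gamma)$, because $K+I=\alpha$. By \eqref{eq:mono2}, the inequality $\chi(K,I)\geq0$ would give $\chi(\gamma,\gamma)\geq0$, which is excluded. So $\mu(K)\leq\mu(\gamma)$. In the same way, $\chi(I,N)\geq0$ gives $\mu(N)\geq\mu(\gamma)$.

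Now apply \eqref{eq:mono2} once more. If $\mu(K)\leq\mu(I)$, then $\chi(I,N)\geq0$ implies $\chi(K,N)\geq0$. Otherwise $\mu(I)<\mu(K)\leq\mu(N)$, and $\chi(K,I)\geq0$ implies $\chi(K,N)\geq0$.

\medskip
\noindent
\fbox{$\chi(\alpha,\beta)<0$} By \eqref{eq:mono2} we have $\chi(\alpha,\alpha)<0$ and $\chi(\beta,\beta)<0$. Hence all entries of $\alpha$ and $\beta$ are positive, and $F$ and $G$ are stable by Proposition~\ref{prop:A}. Let $S\subset E$ have dimension $\alpha$. Inequality \eqref{eq:key} reads
$$\chi(S_1,T_2)\leq\chi(S,T)=\chi(\alpha,\beta)<0 .$$
So $S_1$ is a nonzero submodule of $F$, and $T_2$ is a nonzero quotient of $G$. Apply \eqref{eq:mono1} with $(A,B)=(\alpha,\beta)$ and $(A',B')=(S_1,T_2)$. The two ratios in it are at most $1$, so both must equal $1$. Thus $a_{S_1}=a_\alpha$, and the stability of $F$ gives $S_1=F$. Therefore $S=F$.
\end{proof}

\begin{proposition}\label{prop:D2}
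Statement (D-i) holds for parabolic bundles with $g\geq1$.
\end{proposition}

\begin{proof}
For nonzero bundles put $\xi(A,B):=\chi(A,B)/(r_Ar_B)$. The fractional part is subadditive, so $w(A,B)\leq w(A,M)+w(M,B)$ for every nonzero bundle $M$. Since $g\geq1$, formula \eqref{eq:chiP} yields
\begin{equation}\label{eq:triangle}
\xi(A,B)\geq\xi(A,M)+\xi(M,B).
\end{equation}

\medskip
\noindent
\fbox{$\chi(\alpha,\beta)\geq0$} As before, we may assume $\Hom(F,G)\neq0$, and we must show that $\chi(K,N)\geq0$ in Lemma~\ref{lem:hom}. By \eqref{eq:torsion} we may assume that $K\neq0$ and that $N$ has positive rank. Let $\overline I$ be the saturation of $I$ in $G$, so that $G/\overline I$ is $N$ modulo torsion. We have $\chi(K,\overline I)\geq\chi(K,I)\geq0$. We also have $\chi(\overline I,G/\overline I)\geq0$, by Proposition~\ref{prop:key}. Then \eqref{eq:torsion} and \eqref{eq:triangle} give $\chi(K,N)\geq\chi(K,G/\overline I)\geq0$.

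\medskip
\noindent
\fbox{$\chi(\alpha,\beta)<0$} Let $S\subset E$ be a subbundle of class $\alpha$. Put $A:=S\cap F$, a subbundle of $F$, and $B:=T/\oT^1$, a quotient bundle of $G$. Inequality \eqref{eq:keysat} reads
\begin{equation}\label{eq:AB}
\chi(A,B)\leq\chi(S,T)=\chi(\alpha,\beta)<0 .
\end{equation}
In particular $A,B\neq0$.

\begin{claim}\label{cl:xi}
One has $\xi(A,B)\geq\xi(F,G)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:xi}]
If $A\neq F$, then $\xi(A,F/A)\geq0$ by Proposition~\ref{prop:key}, and \eqref{eq:triangle} gives $\xi(A,B)\geq\xi(F/A,B)$. As $\xi(F,B)$ is a weighted average of these two numbers, $\xi(A,B)\geq\xi(F,B)$.

Similarly, if $H:=\ker(G\to B)$ is nonzero, then $\xi(H,B)\geq0$, and \eqref{eq:triangle} gives $\xi(F,B)\geq\xi(F,H)$. Hence $\xi(F,B)\geq\xi(F,G)$.
\end{proof}

By Claim~\ref{cl:xi} and \eqref{eq:AB},
$$\frac{r_Ar_B}{r_Fr_G}\,\chi(\alpha,\beta)\leq\chi(A,B)\leq\chi(\alpha,\beta)<0 .$$
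This forces $r_A=r_F$. Therefore $S\supseteq F$, and so $S=F$.
\end{proof}

\begin{proposition}\label{prop:D3}
Statement (D-ii) holds.
\end{proposition}

\begin{proof}
Here $\kappa(\gamma)>\delta>0$. Each of $\alpha$ and $\beta$ either has rank one or has $\kappa\geq\kappa(\gamma)$. So $F$ and $G$ are semistable, by (C-i) with $\ell=1$.

Put $D(A,B):=r_A\pdeg(B)-r_B\pdeg(A)$. For a proper nonzero subbundle $S\subset E$, let
$$n_1:=\rk(S_1)\rk(\oT^1)+\rk(S_2)\rk(T),\qquad n_2:=\rk(S_1)\rk(T/\oT^1),$$
so that $n_1+n_2=r_Sr_T$. Since $D=\chi+\Phi$, inequalities \eqref{eq:keysat} and \eqref{eq:Phipos} give
$$D(S_1,\oT^1)+D(S_2,T)\geq n_1\kappa(\gamma).$$
Since $S_1$ is a subbundle of $F$ and $T/\oT^1$ is a quotient bundle of $G$, we also have $D(S_1,T/\oT^1)\geq n_2\delta$. Adding the two inequalities,
$$\mu(T)-\mu(S)\geq\frac{n_1\kappa(\gamma)+n_2\delta}{n_1+n_2}.$$
The right-hand side exceeds $\delta$ unless $n_1=0$. In that case $S_2=0$ and $\oT^1=0$, which means that $S=F$.
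\end{proof}

This completes the proof of the Main Theorem.

\end{document}
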